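\documentclass[12pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Cay}{Cay}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\newcommand{\bbF}{\mathbb{F}}

\title[Graphical Frobenius representations]{Graphical Frobenius representations for all non-abelian kernels but one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A graphical Frobenius representation (GFR) of a finite Frobenius group $G$ with kernel $K$ and complement $H$ is a graph whose full automorphism group is $G$ in its Frobenius action. We prove that every Frobenius group with non-abelian kernel has a GFR, with a single exception of order $192$. For the Higman groups $A(f,q_0)$ we decide exactly which of the graphs of Korchm\'aros and Nagy are GFRs. We also show that, apart from finitely many groups and the obstruction caused by inversion, a GFR exists whenever $|K|>(|H|-1)^2$. This bound is sharp.
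\end{abstract}

\maketitle

\section{Introduction}
Which transitive permutation groups are full automorphism groups of graphs? For regular groups this is the problem of graphical regular representations, and its solution has long been known. For Frobenius groups it is the problem of graphical Frobenius representations (GFRs). Doyle, Tucker and Watkins \cite{DTW} began its systematic study and settled it for groups of order at most $300$.

Two later results are closest to this paper. Spiga \cite{Sp20}, after treating digraphs in \cite{Sp18}, proved the GFR conjecture: for a fixed complement $H$, all but finitely many Frobenius groups $K\rtimes H$ have a GFR, unless $|H|$ is odd and $K$ is abelian of exponent greater than $2$. He also showed that almost all candidate graphs are GFRs as $|K|$ grows. This requires $|K|$ to be large in terms of $|H|$. At the opposite extreme, Korchm\'aros and Nagy \cite{KN} considered the Higman groups $A(f,q_0)$, where $|K|=(|H|+1)^2$. They gave sufficient conditions for certain Cayley graphs $\Gamma_u$ to be GFRs, and showed that the conditions can be met for infinitely many $f$.

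We solve the GFR problem for all non-abelian kernels. Exactly one group has no GFR. It has order $192$, so it lies in the range of \cite{DTW}, and no novelty is claimed for the groups of that order. We also replace the conditions of \cite{KN} by a necessary and sufficient one, and we find the optimal threshold in the existence part of Spiga's theorem, up to finitely many groups. Abelian kernels are not classified completely; Remark \ref{rm:sharp} says what is left.

The main tool is a criterion which, when $K$ is a $p$-group, reduces the question to automorphisms of $K$. It is modelled on Godsil's criterion for regular representations of $p$-groups \cite{God}; see also \cite{MMV}. It depends on the classification of finite simple groups through a theorem of Guralnick \cite{Gur}.

All groups are finite, and $X^\#$ is the set of non-identity elements of $X$. Standard facts on coprime action and Frobenius groups are taken from \cite{Gor}.

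\section{The group $G$ and two examples}\label{sec:group}
Throughout, $G=KH$ is a Frobenius group with kernel $K$ and complement $H$ of order $k$. It acts on $K$, with $K$ acting by right translation and $H$ by conjugation. An $H$-invariant subgroup of $K$ is called an \emph{$H$-subgroup}.

The kernel is nilpotent. Each $h\in H^\#$ is fixed-point-free on every $H$-invariant section of $K$. Hence such sections have order $\equiv1\pmod k$, and $K=[K,h]$. If $k$ is even, then the involution of $H$ inverts $K$, so $K$ is abelian. If $k$ is odd, then $x^h=x^{-1}\ne1$ forces $h=1$. In that case $H$ is metacyclic with cyclic Sylow subgroups, and it is cyclic if $k$ is a product of two primes.

If $K$ is a non-abelian $2$-group, then $|K:\Phi(K)|>4$. Otherwise $K'/[K',K]$ would be a non-trivial cyclic $2$-group, in which $H$ fixes an involution. Together with the congruence above, this shows that every non-abelian kernel satisfies
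\begin{equation}\label{eq:size}
|K|\ge\max\{64,(k+1)^2\}.
\end{equation}

The first example goes back to Higman \cite{Hig}. Let $q=2^f$ and $q_0=2^{f_0}$, with $1<q_0<q$. Let $K=\bbF_q^2$ with product
\[(a,c)(b,d)=(a+b,c+d+a^{q_0}b),\]
and let $\lambda\in H=\bbF_q^*$ act by $(a,c)\mapsto(\lambda a,\lambda^{q_0+1}c)$. As in \cite{KN}, we write $A(f,q_0)=KH$. This is a Frobenius group precisely when $\gcd(q_0+1,q-1)=1$, that is, when $f/\gcd(f,f_0)$ is odd.

The second example is the Sylow $2$-subgroup of $PSU(3,4)$,
\[U=\{(a,b)\in\bbF_{16}^2\mid b+b^4=a^5\},\qquad (a,b)(a',b')=(a+a',b+b'+aa'^4).\]
The maps $(a,b)\mapsto(\lambda a,\lambda^5b)$ with $\lambda\in\bbF_{16}^*$ are automorphisms of $U$. Those with $\lambda\in\bbF_4^*$ form a fixed-point-free group of order $3$. We call the resulting Frobenius group of order $192$ \emph{exceptional}.

\section{Cayley graphs arising from $G$}
A subset $S\subseteq K^\#$ is \emph{admissible} if it is $H$-invariant and inverse-closed. The $G$-invariant graphs on $K$ are the graphs $\Cay(K,S)$ with $S$ admissible, where $x$ is joined to $sx$ for $s\in S$. Our main result is the following.

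\begin{theorem}\label{thm:main}
A Frobenius group with non-abelian kernel has a GFR if and only if it is not the exceptional group of order $192$.
\end{theorem}

For $G=A(f,q_0)$ and $u\in\bbF_q$, put $\Omega_u=\{(a,ua^{q_0+1})\mid a\ne0\}$. Then $\Omega_u^{-1}=\Omega_{u+1}$, and the graphs of \cite{KN} are $\Gamma_u=\Cay(K,\Omega_u\cup\Omega_{u+1})$.

\begin{theorem}\label{thm:higman}
Assume $\gcd(q_0+1,q-1)=1$. Then $\Gamma_u$ is a GFR of $A(f,q_0)$ if and only if $u^2+u$ lies in no proper subfield of $\bbF_q$. Such an element $u$ always exists.
\end{theorem}

If $k$ is odd and $K$ is abelian of exponent greater than $2$, then inversion is an extra automorphism of every $\Cay(K,S)$. Above a quadratic bound, this is essentially the only obstruction.

\begin{theorem}\label{thm:bound}
There is an absolute constant $n_0$ with the following property. If $|K|\ge n_0$ and $|K|>(|H|-1)^2$, then $G$ has a GFR, unless $|H|$ is odd and $K$ is abelian of exponent greater than $2$.
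\end{theorem}

\begin{remark}\label{rm:sharp}
The bound is sharp. Let $K=\bbF_{c^2}$ and let $H$ be the subgroup of order $c+1$ of $\bbF_{c^2}^*$. The map $x\mapsto x^c$ preserves every $H$-orbit, so there is no GFR. Here $|K|=(|H|-1)^2$, and inversion is no obstruction.

Every imprimitive Frobenius group has $|K|\ge(|H|+1)^2$. Thus we leave undecided only the abelian kernels of order less than $n_0$ and the primitive groups with $|K|\le(|H|-1)^2$.
\end{remark}

Let $\Aut(K,S)$ be the stabilizer of $S$ in $\Aut(K)$. The normalizer of $K$ in the automorphism group of $\Cay(K,S)$ is $K\rtimes\Aut(K,S)$. We call an admissible set $S$ \emph{rigid} if $\Aut(K,S)=H$. Rigidity is necessary for a GFR, and for $p$-groups it is essentially sufficient.

\begin{theorem}\label{thm:crit}
Let $K$ be a $p$-group, and let $G\le A\le\Sym(K)$ with $N_A(K)=G$. Then either $A=G$, or $K$ is cyclic and $A$ is $2$-transitive. In particular, if $S$ is rigid and $\Cay(K,S)$ is neither complete nor edgeless, then this graph is a GFR of $G$.
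\end{theorem}

\section{Overgroups of $G$}
In this section we prove Theorem \ref{thm:crit}. We need the part of \cite[Theorem 1]{Gur} in which the subgroup of $p$-power index has order prime to $p$.

\begin{proposition}[Guralnick]\label{pr:gur}
Let $T$ be a non-abelian simple group of order divisible by $p$, with a $p$-complement $B$. Then one of the following holds:
\begin{enumerate}[(a)]
\item $T=A_p$ and $B=A_{p-1}$;
\item $T=PSL(d,s)$, and $B$ is the stabilizer of a point or a hyperplane;
\item $(T,B,p)$ is $(PSL(2,11),A_5,11)$, $(M_{11},M_{10},11)$ or $(M_{23},M_{22},23)$.
\end{enumerate}
\end{proposition}

In each case $T$ is $2$-transitive on the cosets of $B$. For odd $p$ its Sylow $p$-subgroups are cyclic; in (b) they are Singer groups. For $p=2$ we have $T=PSL(2,s)$ with $s$ a Mersenne prime, and they are dihedral of order at least $8$.

Let $A$ be as in Theorem \ref{thm:crit}. As $N_A(K)/K$ is a $p'$-group, $K$ is a Sylow $p$-subgroup of $A$. So the point stabilizer $A_1\ge H$ is a $p$-complement, and $O_{p'}(A)=1$. In any quotient of $A$ in which $K$ has non-trivial image, the image of $G$ is a Frobenius group with complement $H$, and it is the normalizer of the image of $K$.

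\begin{lemma}\label{lm:chief}
Let $Y/Y_0$ be a non-abelian chief factor of $A$ of order divisible by $p$. Then $p$ is odd, $Y/Y_0$ is simple, $KY_0/Y_0$ is a cyclic subgroup of it, and $Y\cap H\ne1$.
\end{lemma}
\begin{proof}
Work modulo $Y_0$. Write $Y=T_1\times\dots\times T_m$ with $T_i$ simple, and put $D_i=K\cap T_i$, a Sylow $p$-subgroup of $T_i$. Let $h\in H$ have prime order. If $h$ moved $T_i$, the product of the $\langle h\rangle$-conjugates of an element of $D_i^\#$ would be a non-trivial fixed point of $h$ in $K$. So $h$, and hence $K=[K,h]$, normalizes $T=T_1$ and $D=D_1$.

The subnormal subgroup $T$ has a $p$-complement, so Proposition \ref{pr:gur} applies. If $p=2$, then $h$ fixes the central involution of $D$, which is impossible. Thus $p$ is odd and $D$ is cyclic. As $\Aut(D)$ is abelian, $K=[K,h]$ centralizes $D$.

Put $L=KN_T(D)$. Burnside's transfer theorem gives $L\ne C_L(D)$, and the Frattini argument gives $L=C_L(D)N_L(K)$. Hence $K<N_L(K)\le G$, and $L$ contains some $e\in H^\#$. Since $KT/T$ is a $p$-group, $e\in T$. Therefore $K=[K,e]\le T$, and so $m=1$.
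\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:crit}]
Suppose $A\ne G$, so that $P=O_p(A)<K$. If $P=1$, then Lemma \ref{lm:chief} applies to a minimal normal subgroup $T$ of $A$. Thus $K\le T$ is cyclic, and $T$ is $2$-transitive by Proposition \ref{pr:gur}.

Assume $P\ne1$. Put $V=P/\Phi(P)$ and $C=C_A(V)$. Since $C\cap H=1$, Lemma \ref{lm:chief} shows that $C$ is $p$-solvable. Moreover $O_{p'}(C)=1$ and $O_p(C)=P$, so $C=P$ by the Hall--Higman lemma. Thus $\bar A=A/P$ acts faithfully on $V$. In particular, $K$ is non-abelian and $k$ is odd. We claim:
\begin{itemize}
\item[$(*)$] an element $h\in\bar H$ of prime order centralizes every abelian $p'$-subgroup $E$ of $\bar A$ which it normalizes.
\end{itemize}
Indeed, $h$ permutes the weight spaces of $E$ on $V\otimes\overline{\bbF}_p$. It cannot move one, since it has no non-zero fixed vector. As $V$ is faithful, $(*)$ follows.

Let $R=O_{p'}(\bar A)$. We have $C_R(\bar K)\le\bar G$, whence $C_R(\bar K)=1$. By coprime action, $\bar K$ normalizes exactly one Sylow subgroup of $R$ for each prime. Its centre is therefore normalized by $\bar G$. By $(*)$ it is centralized by $\bar K=[\bar K,h]$, so it is trivial. Hence $R=1$.

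Since also $O_p(\bar A)=1$, Lemma \ref{lm:chief} applies to a minimal normal subgroup $T$ of $\bar A$. So $T$ is simple, $\bar K\le T$, and $T\cap\bar H$ contains an element $h$ of odd prime order. The element $h$ normalizes $\bar K$ and lies in the $p$-complement $B=T\cap\bar A_1$. Also $N_T(\bar K)\le\bar G$ has odd order. We exclude the cases of Proposition \ref{pr:gur} in turn.

In (a), $h$ fixes one point and has an even number of non-trivial cycles, all of the same length. Match two of them by an $h$-invariant set of at least three disjoint transpositions. The even products of these form a $2$-group which contradicts $(*)$.

In (b), $d\ge3$, since $N_T(\bar K)$ has even order for $d=2$. By duality we may assume that $h$ fixes a point. The elations with a given centre form a self-centralizing abelian $p'$-subgroup. By $(*)$, every fixed point of $h$ is the centre of $h$ as an elation. This is absurd, as an elation fixes more than one point.

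In (c) with $p=11$, the element $h$ has order $5$ and lies in a subgroup $PSL(2,11)$. The irreducible modules of this group in characteristic $11$ are even symmetric powers of the natural module, and $h$ has eigenvalue $1$ on each. For $p=23$, the element $h$ has order $11$ and lies in the $p'$-group $M_{22}$. Every irreducible character of $M_{22}$ contains the trivial character of $\langle h\rangle$; see \cite{Atlas}. In both cases $h$ has a non-zero fixed vector in $V$, a contradiction.
\end{proof}

\section{Weights and squares}\label{sec:weights}
Until the end of Section \ref{sec:min}, $K$ is a non-abelian $p$-group, so $k$ is odd. Put $F=\Phi(K)$ and $V=K/F$, and write $\bar x=xF$.

A \emph{pair} is a set $\{x,x^{-1}\}$. For $v\in V^\#$, let $P(v)=P(-v)$ be the set of pairs meeting the coset $v$, and put $n(v)=|P(v)|$. Thus $n(v)=|F|$ for odd $p$, and $n(v)\ge|F|/2$ for $p=2$. The \emph{weight} of $v$ with respect to $S$ is the number of pairs of $P(v)$ contained in $S$. The group $\Aut(K,S)$ preserves both $n(v)$ and the weight.

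Since $H$ permutes the sets $P(v)$ semiregularly, we may define an admissible set by choosing a subset of $P(v)$ freely for one $v$ in each orbit of $\pm H$. Unless stated otherwise, we take $S\cap F=\emptyset$.

Now let $p=2$. Put $N=F^2[F,K]$ and $W=F/N$. Squaring induces an $H$-equivariant quadratic map $Q\colon V\to W$. Its values span $W$, and its polar form is the commutator map. If $N=1$, then $Q$ determines $K$. By the Schur--Zassenhaus theorem, $Q$ and the action of $H$ on $V$ then determine $G$. If $k=3$ and $|F|=4$, we identify $V$ with $\bbF_4^d$ and $F$ with $\bbF_4$, so that $\lambda\in H=\bbF_4^*$ acts as $\lambda$ and $\lambda^2$ respectively. Comparing monomials shows that $Q$ is then a quadratic form over $\bbF_4$. The exceptional group corresponds to the anisotropic form in dimension $2$.

An automorphism which is trivial on $V$ is trivial on $W$. It acts on $K/N$ as $x\mapsto x\delta(\bar x)$ with $\delta\in\Hom(V,W)$. If it preserves a pair in $P(v)$, then $\delta(v)\in\langle Q(v)\rangle$.

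\begin{lemma}\label{lm:delta}
Let $\Delta$ consist of all $\delta\in\Hom(V,W)$ with $\delta(v)\in\langle Q(v)\rangle$ for every $v$. Then $\Delta=0$ if $K/N$ is non-abelian, and $\Delta=\{0,Q\}$ otherwise.
\end{lemma}
\begin{proof}
The set $\Delta$ is an $H$-invariant subspace. Suppose $\Delta\neq0$. If $\delta\in\Delta$ has rank $1$ and $h\ne1$, then $\delta$ and $\delta^h$ have different kernels and different images, so $\delta+\delta^h$ has rank $2$. Hence some $\delta\in\Delta$ has rank at least $2$.

If $\delta(u)$ and $\delta(v)$ are independent, then $Q$ agrees with $\delta$ at $u$, $v$ and $u+v$, so the polar form vanishes at $(u,v)$. For fixed $u\notin\ker\delta$ these $v$ span $V$, and so do these $u$. Thus $K/N$ is abelian and $Q$ is additive. Any $\delta\in\Delta$ now satisfies $V=\ker\delta\cup\ker(\delta+Q)$, so $\delta\in\{0,Q\}$.
\end{proof}

\begin{lemma}\label{lm:linear}
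Let $k>3$, and let $Z$ be a fixed-point-free $\bbF_2H$-module generated by $z\ne0$. Let $X$ be a group with $H\le X\le GL(Z)$ which preserves $z^H$.
\begin{enumerate}[(i)]
\item If $X_z$ acts trivially on $Z/\langle z\rangle$, then $X=H$.
\item If $\dim Z\le6$, there is $w\in Z\setminus\langle z\rangle$, independent of $X$, such that $X=H$ whenever $X_z$ fixes $w+\langle z\rangle$.
\end{enumerate}
\end{lemma}
\begin{proof}
We must show that $X_z=1$.

(i) Let $1\ne t\in X_z$, so $t(v)=v+\ell(v)z$ for a linear form $\ell\ne0$. If $t$ fixed $z^h$ with $h\ne1$, the image of $t-1$ would lie in $\langle z\rangle\cap\langle z^h\rangle=0$. So $\ell(z^h)=1$ and $z^h+z\in z^H$ for all $h\ne1$. Then $z^H\cup\{0\}$ is a subspace, hence equal to $Z$, and $\ker\ell=\langle z\rangle$. This gives $k=3$, a contradiction.

(ii) As $k$ divides $|Z|-1$, either $H=\langle u\rangle$ is cyclic, or $H=C_7\rtimes C_9$ is regular on $Z^\#$. In the second case let $u$ generate the subgroup of order $21$, so that $\bbF_2[u]\cong\bbF_{64}$. In both cases $z^{\langle u\rangle}$ spans $Z$. The elements $h\in H$ for which $X_z$ fixes $z^h$ form the subgroup $H_0=N_H(X_z)$.

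If $z+z^u\notin z^H$, take $w=z^u$. Then $X_z$ fixes $w$, so $u\in H_0$ and $X_z=1$.

Otherwise write $z+z^u=z^{g^{-1}}$ with $g\in H$, and take $w=z^g$. Then $w+z=z^{ug}$, so $X$ preserves the digraph with arcs from $z^h$ to $z^{gh}$ and $z^{ugh}$. The in-neighbours of $z$ are $z^{g^{-1}}=z+z^u$ and $z^{g^{-1}u^{-1}}=z^{u^{-1}}+z$. Hence $X_z$ fixes their sum $z^u+z^{u^{-1}}$.

Suppose that $H=\langle u\rangle$. Then $X$ commutes with the linear map $u+u^{-1}$. Writing $g^{-1}=u^i$, we have $1+\alpha=\alpha^i$ for each eigenvalue $\alpha$ of $u$. If $\alpha^{-1}$ were also an eigenvalue, we would get $\alpha^{-i}=\alpha^{i-1}$, and so $\alpha=\alpha^{2i}=1+\alpha^2$. But $\alpha$ has order $k>3$. Thus $u$ and $u+u^{-1}$ have the same eigenspaces. So $X$ commutes with $u$, and $X_z=1$.

In the non-cyclic case the fixed space of $X_z$ is $z^{H_0}\cup\{0\}$. If $X_z\ne1$, then $|H_0|\in\{1,3,7\}$ and $H_0\le\langle u\rangle$. It follows that $u+u^{-1}\in\bbF_4\cup\bbF_8$, so $u^4$ or $u^8$ equals $u^{\pm1}$. This is false for an element of order $21$.
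\end{proof}

\section{The Higman groups and the exceptional group}

\begin{proof}[Proof of Theorem \ref{thm:higman}]
Here $N=1$, $V=W=\bbF_q$ and $Q(a)=a^{q_0+1}$. We first check the known fact (cf.\ \cite{Bry}) that $\Aut(K)$ acts on $V$ inside $\Gamma L(1,q)$. Put $t=f_0$ and read indices modulo $f$. An automorphism induces additive bijections $\alpha(a)=\sum\alpha_ia^{2^i}$ of $V$ and $\beta(c)=\sum\beta_lc^{2^l}$ of $W$, and
\[\sum_{i,j}\alpha_i\alpha_j^{q_0}a^{2^i+2^{j+t}}=\sum_l\beta_la^{2^l+2^{l+t}}\qquad(a\in\bbF_q).\]
The coefficient of $a^{2^{i+1}}$ gives $\alpha_i\alpha_{i-t}=0$. Suppose $\alpha_i\alpha_j\ne0$ with $i\ne j$. Then $i\ne j+t$, and the coefficient of $a^{2^i+2^{j+t}}$ on the left is
\[\alpha_i\alpha_j^{q_0}+\alpha_{j+t}\alpha_{i-t}^{q_0}=\alpha_i\alpha_j^{q_0}\ne0.\]
Comparison with the right side gives $i=j+2t$, and by symmetry $j=i+2t$. Thus $4t\equiv0\pmod f$, although $t$ has odd order greater than $1$ modulo $f$. So $\alpha$ is a monomial, as claimed.

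Let $X=\Aut(K,\Omega_u\cup\Omega_{u+1})$. All weights equal $1$, so $X$ is faithful on $V$ by Lemma \ref{lm:delta}. Hence $H\trianglelefteq X$. Modulo $H$, an element of $X$ is the product of a field automorphism $(a,c)\mapsto(a^\sigma,c^\sigma)$ and a map $(a,c)\mapsto(a,c+\delta(a))$. The latter normalizes $H$, so $\delta(a)=\delta(1)a^{q_0+1}$. As $\delta$ is additive, $\delta=0$.

Finally, $\sigma$ preserves $\Omega_u\cup\Omega_{u+1}$ if and only if $u^\sigma\in\{u,u+1\}$, that is, if and only if it fixes $u^2+u$. Theorem \ref{thm:crit} now gives the equivalence. Since $f\ge3$, the proper subfields contain fewer than $q/2$ elements in total, while $u^2+u$ takes $q/2$ values.
\end{proof}

For the exceptional group, $V=\bbF_{16}$ and $Q(a)=a^5$. The $H$-orbits on $V^\#$ are the five $\bbF_4$-lines with $0$ removed, and $n(v)=2$. The lines are the images of the centralizers of non-central elements, so $\Aut(U)$ acts semilinearly over $\bbF_4$. It therefore induces the group $\Gamma L(1,16)$ of semisimilarities of $Q$. This group acts on the five lines as $AGL(1,5)$, with kernel $H$. The $H$-equivariant maps in $\Hom(V,W)$ are the sixteen maps $\ell^2$, where $\ell$ is an $\bbF_4$-linear form.

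\begin{lemma}\label{lm:exc}
Let $G$ be exceptional.
\begin{enumerate}[(i)]
\item No admissible set is rigid, so $G$ has no GFR.
\item Let $S$ give the lines weights $1,1,1,0,2$, and let $a\in U\setminus F$ lie over the line of weight $0$. Then every automorphism of $U$ which preserves both $S$ and $a^H\cup(a^{-1})^H$ lies in $H$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) The maps $\ell^2$ give a group $E$ of $16$ automorphisms commuting with $H$. Together with $(a,b)\mapsto(\lambda a,\lambda^5b)$ and $(a,b)\mapsto(a^2,b^2)$, they generate a group $L$ with $H\trianglelefteq L$ and $L/EH\cong AGL(1,5)$.

Let $S$ be admissible, with $j$ lines of weight $1$. Exactly $2^j$ admissible sets have the same weights and the same intersection with $F$ as $S$. If $j\le3$, then $E$ permutes these at most $8$ sets. If $j\ge4$, the stabilizer of a suitable line in $L/H$, of order $64$, permutes these at most $32$ sets. In both cases $S$ is fixed by an automorphism outside $H$.

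(ii) Such an automorphism fixes two lines, hence all five. Modulo $H$ it is trivial on $V$, and the associated $\delta$ satisfies $\delta(v)\in\langle Q(v)\rangle$ on four lines. On each of these $Q$ is additive, so $\delta=0$ or $\delta=Q$ there. Hence $\delta$ is equivariant, say $\delta=\ell^2$. If $\ell\ne0$, then $\ell$ vanishes on one line, and the non-zero quadratic form $Q+\ell^2$ vanishes on at most two. So $\ell=0$.
\end{proof}

\section{Minimal non-abelian kernels}\label{sec:min}
In this section $K$ is non-abelian and all its proper $H$-subgroups are abelian. Then $K$ is a $p$-group and $F$ is abelian. By Maschke's theorem, $V$ is irreducible or the sum of two irreducible modules. We construct a rigid set $S$ whenever $G$ is not exceptional. We write $X=\Aut(K,S)$.

\begin{lemma}\label{lm:two}
If $V=V_1\oplus V_2$ with $V_1,V_2$ irreducible and $G$ is not exceptional, then a rigid set exists.
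\end{lemma}
\begin{proof}
The preimages of $V_1$ and $V_2$ are abelian, so $F$ is central and the commutator map is bilinear on $V$. No element of $V_i^\#$ is central, because the central elements of $V_i$ form a submodule.

Let $L_i$ be an $H$-subgroup minimal subject to mapping onto $V_i$. It is abelian, and $L_i\cap F=\Phi(L_i)$ by Maschke's theorem. If $L_i$ is not elementary abelian, then all its elements of order $p$ lie in $\Phi(L_i)$.

For $v\in V_1^\#$, put into $S$ one pair of $P(v)$, chosen in $L_1$. For $v\in V_2^\#$, put into $S$ all pairs of $P(v)$ but one, the omitted pair lying in $L_2$. The other orbits of $\pm H$ on $V^\#$ are called \emph{mixed}.

\emph{Step 1: the action on $V$.} Fix $v_i\in V_i^\#$. Suppose that $\varphi\in X$ preserves $V_1$, $V_2$, and the orbit of $v_1+v_2^g$ for $g=1$ and for each $g$ in a generating set of $H$. The case $g=1$ gives a map $\pi\colon H\to\pm H$ with $\varphi(v_i^h)=v_i^{\pi(h)}$ for $i=1,2$. The other cases give $\pi(gh)=g\pi(h)$. So $\pi(h)=h\pi(1)$, and modulo $H$ we may assume that $\varphi$ acts on $V$ as $\pm1$.

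Then every vector of $V_i$ has a representative in $L_i$ which $\varphi$ fixes or inverts. The fixed elements and the inverted elements form two subgroups of $L_i$ whose images cover $V_i$. So one of them is $L_i$.

Call a non-identity automorphism a \emph{candidate} if it acts as $\pm1$ on $V$ and on each $L_i$. There are at most three candidates, and at most one if $p$ is odd. It suffices to choose $S$ on the mixed orbits so that the weights force the hypothesis of Step 1 and no candidate preserves $S$.

\emph{Step 2: detecting candidates.} The mixed orbit of $v$ \emph{detects} a candidate if the candidate moves some pair of $P(v)$. Fix $x\in L_1\setminus F$, and let $y\in L_2$ run through representatives of $V_2^\#$. The elements $xy$ lie over distinct mixed orbits, and $\bar y\mapsto[x,y]$ is a non-trivial homomorphism on $V_2$.

A candidate which fixes $L_1$ and inverts $L_2$ preserves the pair of $xy$ only if $[x,y]=x^{-2}$. The opposite case is symmetric. A candidate which inverts both $L_i$, neither being of exponent $2$, preserves this pair only if $[x,y]=1$ or $x^2y^2=1$. The last equation has at most one solution $\bar y$, and none for odd $p$. Hence for odd $p$ the candidate is detected by some orbit. For $p=2$ and $k>3$ we have $|V_i|\ge8$, and each candidate is detected by at least $\min_i|V_i|/2-1\ge3$ orbits.

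Let $p=2$ and $k=3$. There are three mixed orbits. Identify each $V_i$ with $\bbF_4$, and regard $K'$ as an $\bbF_4$-space on which $\lambda\in H$ acts as $\lambda^2$. Equivariance forces $[x,y]=\bar x\bar y\,c$ for a fixed $c\ne0$. So $|K'|=4$, and each candidate is detected by at least two orbits. If there are three candidates and some orbit detects none of them, then $x^2=y^2=[x,y]$ for suitable $x,y$. In that case $F=K'$ has order $4$.

By Hall's marriage theorem, if $|F|\ne4$ we can therefore assign distinct detecting orbits to the candidates. On the orbit assigned to a candidate, we can choose a subset of $P(v)$ which it does not preserve, of any prescribed size from $1$ to $n(v)-1$.

\emph{Step 3: the weights.} If $p$ is odd or $|F|\ge16$, then $n(v)\ge7$ for all $v$. Take distinct generators $g_1,g_2\ne1$ of $H$. Give the orbits of $v_1+v_2$, $v_1+v_2^{g_1}$ and $v_1+v_2^{g_2}$ weights $3,4,5$, and give all other mixed orbits weight $2$.

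If $|F|=8$, then $k=7$, $n(v)\ge4$, and there are seven mixed orbits. Two unassigned ones can be written as the orbits of $v_1+v_2$ and $v_1+v_2^g$, where $g$ generates $H$. Give them weights $0$ and $n(v)$, and give the other five weight $2$.

If $|F|=4$, then $Q$ is an isotropic binary form, as $G$ is not exceptional. Take its two singular lines as $V_1$ and $V_2$. Then each $L_i$ is elementary abelian and there are no candidates. We have $n(v)=4$ on $V_i^\#$ and $n(v)=2$ on the three mixed orbits. Give these orbits weights $0,1,2$.

In each case, $n(v)$ and the weight together distinguish $V_1^\#$, $V_2^\#$ and the orbits needed in Step 1.
\end{proof}

For irreducible $V$ we use a result of Seress.

\begin{proposition}[Seress \cite{Ser}]\label{pr:seress}
Let a primitive group of degree $d$ not contain $A_d$. If $d>24$ and $d\ne32$, then some subset has trivial setwise stabilizer.
\end{proposition}

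\begin{lemma}\label{lm:odd}
If $V$ is irreducible and $p$ is odd, then a rigid set exists.
\end{lemma}
\begin{proof}
Let $Z=\Omega_1(Z(K))\le F$. We have $|Z|\ne9$ since $k$ is odd. Also $|Z|\ne p$, for otherwise $H$ is cyclic of order dividing $p-1$ and $V$ is cyclic. So $|Z|\ge25$, and some $T\subseteq Z$ has trivial stabilizer in the affine group of $Z$. Fix $x\notin F$, and let $S\setminus F$ be the union of the sets $(xT)^h$ and their inverses.

Let $\varphi\in X$. Modulo $H$, it maps $xT$ to $(xT)^\epsilon$ with $\epsilon=\pm1$. By the choice of $T$, it acts on $Z$ as $\epsilon$. The same property of $T$ shows that the subsets $(T^{\pm1})^h$ of $Z$ have no translational symmetry and are not translates of each other. Hence $\varphi(x^h)=(x^h)^\epsilon$ for all $h\in H$. As $x^H$ generates $K$, the only possible $\varphi\ne1$ is an involution $\tau$ which inverts $Z$ and every $x^h$.

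If $\tau$ exists, it commutes with $H$ and centralizes $K'/[K',K]$. So it fixes some $c_1\in F^\#$. Take $c_2\in Z^\#$ and put $c=c_1c_2$. The group $F$ is the direct product of the $H$-subgroups fixed and inverted by $\tau$. Therefore $\tau(c)=c_1c_2^{-1}$ is not in $c^H\cup(c^{-1})^H$. Take this set as $S\cap F$.
\end{proof}

\begin{lemma}\label{lm:even}
If $V$ is irreducible and $p=2$, then a rigid set exists.
\end{lemma}
\begin{proof}
Here $k>3$, because $|V|>4$. Choose $x$ with $z=Q(\bar x)\ne0$, and let $Z\le W$ be the module generated by $z$.

Suppose first that $|K|=64$. Then $k=7$ and $V\cong W\cong\bbF_8$ as groups. With $H=\bbF_8^*$ acting naturally on $V$, we may assume that $\lambda$ acts on $W$ as $\lambda$ or $\lambda^3$. As $Q$ is equivariant and not additive, we may take $Q(a)=a^3$. So $G\cong A(3,2)$, and Theorem \ref{thm:higman} applies.

Now let $|K|>64$. Give weight $1$ to every vector outside $\bar x^H$. The vector $\bar x$ will get a larger weight. Then $X$ preserves $\bar x^H$, and $Q$ maps this orbit bijectively onto $z^H$. So if $X$ induces $H$ on $Z$, it induces $H$ on $V$.

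\emph{Case $N=1$.} Here $|W|\ge16$, since $|W|=8$ would force $k=7$ and $|V|=8$. We identify $P(\bar x)$ with $W/\langle z\rangle$, on which $X_{\bar x}$ acts by affine maps, and we put a subset $T$ into $S$.

If $\dim Z\ge7$, let $T\subseteq Z/\langle z\rangle$ have trivial stabilizer in the affine group of $Z/\langle z\rangle$, using Proposition \ref{pr:seress}. If $\dim Z\le6$, let $T$ consist of four points of $W/\langle z\rangle$ with sum $w+\langle z\rangle$, where $w$ comes from Lemma \ref{lm:linear}(ii). The linear part of an affine map preserving $T$ fixes this sum.

In either case Lemma \ref{lm:linear} shows that $X$ induces $H$ on $Z$, and hence on $V$. Moreover, no non-zero translation preserves $T$. So the map $\delta$ of an element of $X$ which is trivial on $V$ lies in $\Delta$. By Lemma \ref{lm:delta}, $X=H$.

\emph{Case $N\ne1$.} Take a basis $z,w_2,\dots,w_d$ of $Z$, and let $w_1$ be the identity. We have $d\le k<|N|$. Put into $S$ exactly $i$ elements of the $N$-coset $xw_i$, namely $x$ itself for $i=1$, together with their inverses. Take no other elements of $xF$.

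Then $X_{\bar x}$ preserves each set $\{xw_i,xw_iz\}$ of $N$-cosets, so it acts trivially on $Z/\langle z\rangle$. By Lemma \ref{lm:linear}(i), $X$ induces $H$ on $V$. An element $\varphi\in X$ which is trivial on $V$ preserves the pair of each $x^h$, so its $\delta$ lies in $\Delta$. If $\delta=0$, then $\varphi$ fixes every $x^h$ and $\varphi=1$. Otherwise $K/N$ is abelian, $\delta=Q$, and $\varphi$ is the automorphism $\tau$ which inverts every $x^h$.

It remains to make our choices so that $\tau$, if it exists in this situation, does not preserve $S$. Now $Q$ is an isomorphism from $V$ onto $W=Z$, and $\tau$ inverts $K/N$. So $\tau$ fixes no element outside $F$. Some $y\notin F$ has $\tau(y)\ne y^{-1}$, for otherwise the generators $x^h$ would commute. If $\bar y\notin\bar x^H$, choose the pair of $y$ in $P(\bar y)$.

Otherwise, as $\tau$ commutes with $H$, we may assume $y\in xF$. The elements $b\in F$ with $\tau(xb)=(xb)^{-1}$ are those with $\tau(b)=xb^{-1}x^{-1}$. Since $F$ is abelian, they form a subgroup, and it is proper. Two proper subgroups cannot cover $F$, so we may take $y=xb$ with $bN\notin\langle z\rangle$. Put $w_2=bN$, and let the two elements chosen in $yN$ include $y$ but not $\tau(y)^{-1}$. Then $\tau(y)\notin S$.
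\end{proof}

\section{Passing from a maximal $H$-subgroup to $K$}\label{sec:ext}
Let $M$ be a maximal $H$-subgroup of $K$, and assume that $M$ is non-abelian. Then $M\trianglelefteq K$, and $K/M$ is an elementary abelian $r$-group for some prime $r$. Put $m=|M|$ and $C=C_K(M)$.

Let $S_M\subseteq M^\#$ be admissible of size $s\ge(m-1)/2$, with $s>35$ if $(m,k)=(64,7)$. Let $R$ be a non-empty subset of a coset $yM\ne M$. We require $|R|\le2$ if $r$ is odd, and $|R|\le4$ and $R=R^{-1}$ if $r=2$. Put
\[\Gamma=\Cay\bigl(K,S_M\cup R^H\cup(R^{-1})^H\bigr),\qquad A=\Aut(\Gamma).\]
Each vertex has at most $4$ neighbours in any coset of $M$ other than its own, and at most $4k$ neighbours outside its own coset.

\begin{lemma}\label{lm:blocks}
The group $A$ permutes the cosets of $M$.
\end{lemma}
\begin{proof}
Otherwise some $\alpha\in A$ maps $M$ to a set meeting $j\ge2$ cosets. Their preimages partition $M$ into $j$ parts. Looking at a smallest part, we get
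\[s\le m/j-1+4\min\{j-1,k\}.\]
For $j\ge3$, convexity yields
\begin{equation}\label{eq:val}
s\le\max\{m/3+7,\ m/(k+1)+4k-1\}.
\end{equation}
Suppose $j=2$. The transitive group $MH$ has no subgroup of index $2$, so one of its elements moves the partition. The common refinement of the two partitions has at least three parts, and each vertex has at most $8$ neighbours in $M$ outside its part. Thus \eqref{eq:val} holds again.

By \eqref{eq:size}, the right side of \eqref{eq:val} is less than $(m-1)/2$ unless $(m,k)=(64,7)$. To see this, use $m\ge64$ for $k=3,5$, use $m\ge78$ for $k=7$ and $m\ne64$, and use $m\ge(k+1)^2$ for $k\ge9$. For $(m,k)=(64,7)$ the right side equals $35$. Both cases contradict the choice of $s$.
\end{proof}

We consider two conditions on $R$:
\begin{enumerate}[(R1)]
\item $gR\ne R$ for all $g\in K^\#$;
\item if $gR=(R^{\pm1})^h$ with $g\in C$ and $h\in H$, then $g=1$.
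\end{enumerate}

\begin{lemma}\label{lm:ext}
Assume (R1) and (R2), and assume that the stabilizer of $M$ in $A$ induces $MH$ on $M$. Then $A=G$.
\end{lemma}
\begin{proof}
Let $\alpha\in A$ fix $M$ pointwise. The coset $\alpha(yM)$ meets the connection set in some $R'=(R^{\pm1})^h$. The neighbours of $v\in yM$ in $M$ form the set $R^{-1}v$, so $R^{-1}v=R'^{-1}\alpha(v)$. Thus $R'=gR$ with $g=\alpha(v)v^{-1}$. By (R1), $g$ does not depend on $v$.

Following $\alpha$ by a right translation, we obtain an element of $A$ which acts on $yM$ as $v\mapsto gvg^{-1}$. It preserves $yM$, so by hypothesis it agrees there with an element of $G$. This element commutes on $yM$ with right translation by $M\cap Z(K)\ne1$, so it is itself a right translation. Hence $g$ centralizes $v'v^{-1}$ for all $v,v'\in yM$. Thus $g\in C$, and (R2) gives $g=1$.

The pointwise stabilizer of $M$ is therefore contained in that of $yM$, which is its conjugate by $y$. So it is normalized by the transitive group $\langle MH,y\rangle=G$, and it is trivial. It follows that $|A|=|K:M|\,|MH|=|G|$.
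\end{proof}

\begin{lemma}\label{lm:R}
Conditions (R1) and (R2) hold for each of the following sets, where $y\notin M$. At least one of these choices is always available.
\begin{enumerate}[(a)]
\item $r$ is odd, $C\le M$, and $R=\{y\}$.
\item $r$ is odd, $y\in C$, $a\in M\setminus Z(M)$ with $a^2\ne1$, and $R=\{y,ya\}$.
\item $r=2$, $y^4\ne1$, and $R=\{y,y^{-1}\}$.
\item $r=2$, $y\notin C$ is an involution, and $R=\{y\}$.
\item $r=2$, $y\in C$ is an involution, $a\in M$ has order $4$, and $R=\{y,ya,ya^{-1}\}$.
\item $r=2$, $y$ and $y'\in yM$ have order $4$, $y^2\ne y'^2$, and $R=\{y^{\pm1},y'^{\pm1}\}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Of two non-commuting elements of $M$ and their product, at least one is not an involution. This provides a non-central $a\in M$ with $a^2\ne1$, and settles availability for odd $r$. Let $r=2$, and suppose that (c) and (d) are unavailable. If there is an involution $y\notin M$, then $y\in C$ and $a^4=(ya)^4=1$, so (e) applies. If not, all elements outside $M$ have order $4$. The elements of $yM$ cannot all have the same square, since $y$ would then invert $M$. So (f) applies.

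In (a) and (d), condition (R1) is trivial. Condition (R2) holds because $H$ is fixed-point-free of odd order on $K/M$ and on $K/C$ respectively.

In (b), (c) and (e), condition (R1) is immediate. The set $R^{-1}R$ does not change under left translation of $R$. In these cases it equals $\{1,a^{\pm1}\}$, $\{1,y^{\pm2}\}$ and $\{1,a^{\pm1},a^2\}$ respectively, and it is the same for $R^{-1}$. So $gR=(R^{\pm1})^h$ forces $h=1$. The only further possibility is $gR=R^{-1}$ in (b). There $g=y^{-2}a^{-1}\notin C$.

In (f), suppose that (R1) fails. The left stabilizer of $R$ is semiregular on four points, so it contains an involution $g$. If $gy=y^{-1}$, then $gy'=y'^{-1}$ and $y^2=g=y'^2$. Otherwise, after replacing $y'$ by its inverse if necessary, $gy=y'$ and $gy^{-1}=y'^{-1}$. Then $g$ commutes with $y$, and again $y^2=y'^2$. This proves (R1).

Now let $gR=R^h$ in (f), with $h\ne1$. The permutation $v\mapsto g^{-1}v^h$ of $K$ preserves $R$. It has exactly one fixed point, and all its other cycles have the odd length $|h|$. So $|h|=3$, and the fixed point $v$ lies in $R$. Then $v^{-1}R$ is $h$-invariant, and so equals $\{1,z,z^h,z^{h^2}\}$ with $z=v^2$. As $h$ is fixed-point-free of order $3$, we have $zz^hz^{h^2}=1$. Thus $v^{-1}R$ is a group and $zR=R$, contrary to (R1).
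\end{proof}

\section{Abelian kernels}
In this section $K$ is abelian of order $n$, and either $k$ is even or $K$ has exponent $2$. Every union of $H$-orbits in $K^\#$ is then admissible.

We choose $S$ at random, using two simple estimates. First, $|\Aut(K)|\le n^{\log_2n}$. Second, suppose that $\Omega\subseteq K^\#$ is $\Aut(K)$-invariant and that $\varphi\in\Aut(K)$ fails to preserve at least $t$ of the $H$-orbits in $\Omega$. Then a uniformly random union of these orbits is $\varphi$-invariant with probability at most $2^{-t/2}$.

\begin{lemma}\label{lm:composite}
If $n$ is sufficiently large and not a prime power, then $G$ has a GFR.
\end{lemma}
\begin{proof}
Here $k$ is even and $n$ is odd. Write $K=\prod K_p$ as the product of its Sylow subgroups, and put $\Omega=\prod K_p^\#$. Then $|\Omega|\ge\max\{k^2,\sqrt n\}$, so $\Omega$ contains at least $n^{1/4}$ orbits.

Let $\varphi\in\Aut(K)\setminus H$, and let $\nu_p(h)$ be the proportion of $x\in K_p^\#$ with $\varphi(x)=x^h$. Then $\sum_h\nu_p(h)\le1$ for each $p$. The proportion of $x\in\Omega$ with $\varphi(x)\in x^H$ is $\sum_h\prod_p\nu_p(h)$. This is $0$ if $\varphi$ agrees with an element of $H$ on each $K_p$. Otherwise, for some $p$, all $\nu_p(h)$ are less than $1/3$, and the proportion is at most $1/3$. By the two estimates, some union $S_0$ of orbits in $\Omega$ has stabilizer $H$ in $\Aut(K)$.

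For each $p$ and each $u\in\prod_{r\ne p}K_r^\#$, add $u$ to $S_0$ if and only if $p$ divides $|S_0\cap K_pu|$. The resulting set $S$ is rigid, and $p\nmid|S\cap K_pu|$ for all such $p$ and $u$. Let $A=\Aut(\Cay(K,S))$.

We now use Schur's multiplier argument, see \cite[\S23]{Wie}. In the group algebra $\bbF_pK$,
\[\Bigl(\sum_{x\in S}x\Bigr)^{|K_p|}=\sum_{u\in K_{p'}}|S\cap K_pu|\,u^{|K_p|}.\]
The left side corresponds to a power of the adjacency matrix, so the support defines an $A$-invariant Cayley graph. This support generates $K_{p'}$. Hence $A$ permutes the cosets of every $K_{p'}$, that is, $A\le\prod\Sym(K_p)$.

Let $A^{(p)}=A\cap\Sym(K_p)\trianglelefteq A$. The normalizer of $K_p$ in $A^{(p)}$ lies in $N_A(K)=G$ and centralizes $K_{p'}$, so it equals $K_p$. By Burnside's transfer theorem, $A^{(p)}$ has a normal $p$-complement. This is trivial, since $A^{(p)}$ is transitive of $p$-power degree. Thus each $K_p$ is normal in $A$, and $A=G$.
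\end{proof}

\begin{lemma}\label{lm:primepower}
If $n$ is a sufficiently large power of a prime $p$ and $n>(k-1)^2$, then $G$ has a GFR.
\end{lemma}
\begin{proof}
Put $t=n^{1/5}$. Call $\varphi\in\Aut(K)\setminus H$ \emph{bad} if it preserves all but at most $t$ of the $H$-orbits. Let $S$ be a uniformly random admissible set. With probability $1-o(1)$, the graph is neither complete nor edgeless, and every element of $\Aut(K,S)\setminus H$ is bad. By Theorem \ref{thm:crit}, it suffices to show that, with probability at least $1/2$, no bad automorphism preserves $S$.

Let $\varphi$ be bad and put $X=\langle H,\varphi\rangle$. Every $\psi\in X\setminus H$ is bad. Compose automorphisms from left to right, and write $C(\psi)$ for the subgroup of fixed points. The $k$ proper subgroups $C(\psi h)$, $h\in H$, meet pairwise trivially and cover every orbit preserved by $\psi$. So
\begin{equation}\label{eq:cover}
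\sum_{h\in H}(|C(\psi h)|-1)\ge n-1-kt=n-o(n).
\end{equation}
Let $c$ be the largest of their orders. If $c<\sqrt n$, then $c\le\sqrt{n/2}$ and the sum is at most $k\sqrt{n/2}$. If $c>\sqrt n$, then $\sqrt{2n}\le c\le n/2$ and the sum is at most $c+kn/c$. Since $k<\sqrt n+1$, both bounds are at most $(2^{-1/2}+o(1))n$. Therefore $n=c^2$.

As $k$ is prime to $c$, we have $k=c-j$ with $j\ge1$, and \eqref{eq:cover} gives $j<t$. Since $k$ divides $c^2-1$, it divides $j^2-1<k$. So $k=c-1$. Now \eqref{eq:cover} shows that in each coset $\psi H\ne H$, all but at most $2t$ elements have exactly $c$ fixed points.

Next we show that $|X:H|=2$, by an argument in the spirit of Scott's lemma \cite{Sco}. Otherwise there are $a,b\in X$ with $a,b,ab\notin H$ and $|C(a)|=c$. For all but at most $4t$ elements $b'\in bH$ we have $|C(b')|=|C(ab')|=c$. For such $b'$, the homomorphism $x\mapsto[x,a]$ maps $C(ab')$ into $[K,a]\cap[K,b']$, with kernel $C(a)\cap C(b')$.

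Let $C^*(\cdot)$ denote fixed points in the dual group of $K$. The subgroups $[K,a]$ and $[K,b']$ are the annihilators of $C^*(a)$ and $C^*(b')$, and all four have order $c$. Hence
\[c\le|C(a)\cap C(b')|\cdot|C^*(a)\cap C^*(b')|.\]
The groups $C(b')$ meet pairwise trivially, and so do the groups $C^*(b')$. So each factor is at least $\sqrt c$ for at most $\sqrt c+1$ choices of $b'$. This gives $c-1\le4t+2\sqrt c+2$, which is false for large $n$.

Thus $|X:H|=2$. If $\psi\in X\setminus H$ has a non-trivial fixed point, then $\psi^2\in H$ is trivial. So all but at most $2t$ elements of $X\setminus H$ are involutions, and such an involution $\psi$ inverts more than three quarters of $H$. Consequently $H$ is abelian, hence cyclic, and $\psi$ inverts it.

A minimal $H$-subgroup $V_1$ now has order $c$. For $c>4$, no power of $p$ is congruent to $-1$ modulo $c-1$. So $V_2=V_1^\psi$ is not isomorphic to $V_1$ as an $H$-module. It follows that $K=V_1\times V_2$, and that $V_1,V_2$ are the only minimal $H$-subgroups. We have shown that every bad automorphism interchanges the two orbits $V_1^\#$ and $V_2^\#$. With probability $1/2$, the set $S$ contains exactly one of them.
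\end{proof}

\section{Proof of the main result Theorem \ref{thm:main}}
The exceptional group has no GFR by Lemma \ref{lm:exc}(i). Let $G$ be any other Frobenius group with non-abelian kernel. We argue by induction on $|K|$.

If all proper $H$-subgroups of $K$ are abelian, then Lemmas \ref{lm:two}, \ref{lm:odd} and \ref{lm:even} provide a rigid set, and Theorem \ref{thm:crit} gives a GFR. Otherwise choose a non-abelian maximal $H$-subgroup $M$, with $MH$ not exceptional if this is possible. We use the notation of Section \ref{sec:ext}.

Suppose that $MH$ is not exceptional. By induction it has a GFR $\Cay(M,S_M)$. Passing to the complement if necessary, we may assume $s\ge(m-1)/2$. If $(m,k)=(64,7)$, then $MH\cong A(3,2)$, as in the proof of Lemma \ref{lm:even}. In that case take the complement of a GFR $\Gamma_u$, so that $s=49$. Choose $R$ by Lemma \ref{lm:R}. The stabilizer of $M$ in $A$ induces automorphisms of $\Cay(M,S_M)$, so it induces $MH$. Lemma \ref{lm:ext} gives $A=G$.

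Now suppose that $MH$ is exceptional. We claim that $C\setminus M$ contains an element $y$ of order $r$. For odd $r$ this is clear, as $K$ is nilpotent. For $r=2$ we have $|K|=256$. A group with a fixed-point-free automorphism of order $3$ has class at most $2$ by \cite{Neu}. So $K'\le Z(M)$ has exponent $2$, all squares are central, and $\Phi(K)=Z(M)$.

Thus $Q$ is a quadratic form on $\bbF_4^3$. It has a non-trivial zero, which yields an involution $y\notin M$. If $y$ did not commute with some $b\in M$, then $\langle\Phi(K),y^H,b^H\rangle$ would be a maximal $H$-subgroup with a non-central involution. It would be non-abelian and not isomorphic to $U$, contrary to the choice of $M$. This proves the claim.

Take $S_M$ and $a$ as in Lemma \ref{lm:exc}(ii), with $Z(M)^\#\subseteq S_M$, so that $s=33$. Define $R$ from $y$ and $a$ as in Lemma \ref{lm:R}(b) or (e). Let $B$ be the group induced on $M$ by its stabilizer in $A$. It preserves $\Cay(M,S_M)$, and also the relation of having a common neighbour outside $M$. This relation is a Cayley graph on $M$, and the non-central elements of its connection set form $a^H\cup(a^{-1})^H$. By Lemma \ref{lm:exc}(ii), $N_B(M)=MH$. Theorem \ref{thm:crit} gives $B=MH$, and Lemma \ref{lm:ext} gives $A=G$. This proves Theorem \ref{thm:main}.

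Theorem \ref{thm:bound} follows from Theorem \ref{thm:main} and Lemmas \ref{lm:composite} and \ref{lm:primepower}.

\end{document}
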